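\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\slope}{|\mathrm{D}\cE|}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Trc}{\mathrm{Trc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\J}{\mathrm{J}}
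\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}

\title[Singular limits of Visco-Energetic solutions]{The singular limits of Visco-Energetic solutions\\ via finite chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visco-Energetic solutions of a rate-independent system in a metric space depend on a parameter $\mu>0$. Rossi and Savar\'e showed that, along subsequences, they converge to Energetic solutions as $\mu\downarrow0$ and to Balanced Viscosity solutions as $\mu\uparrow\infty$. The second limit is the difficult one, because the transitions describing the jumps are defined on compact sets that vary with $\mu$.

We give an elementary proof of both theorems under the original assumptions. At fixed $\mu$, any piece of a solution can be replaced by a finite chain of points, with an arbitrarily small increase of the dissipation. The limit $\mu\uparrow\infty$ then follows from Helly's theorem and Fatou's lemma, applied to step functions.
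\end{abstract}

\maketitle

\section{Introduction}

A metric \emph{rate-independent system} $(X,\cE,\sd)$ consists of
\begin{itemize}
\item[-] a complete metric space $(X,\sd)$, whose distance measures dissipation;
\item[-] a driving energy $\cE:[0,T]\times X\to\R$.
\end{itemize}
When $\cE$ is not convex the evolution is in general discontinuous in time, and a notion of solution has to specify when a jump takes place and what it costs. We refer to \cite{MR15} for the general theory and its applications.

\subsection{Energetic, Balanced Viscosity, and Visco-Energetic solutions}
Each of the three notions considered here couples a stability condition with an energy balance. \emph{Energetic} solutions \cite{MT04,MM05} are globally stable, and a jump costs the distance between its endpoints. \emph{Balanced Viscosity} ($\BV$) solutions \cite{MRS09,MRS12a,MRS12b,MRS16} originate from vanishing viscosity. They are only locally stable, and the cost $\sv$ of a jump is the least integral of $\slope\vee1$ along a curve joining its endpoints, where $\slope$ is the metric slope.

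\emph{Visco-Energetic} ($\VE_\mu$) solutions were introduced by Minotti and Savar\'e \cite{MS18}. They are globally stable with respect to $\sD_\mu=\sd+\frac\mu2\sd^2$. Their jump cost $\cc_\mu$ is an infimum over transitions defined on arbitrary compact subsets of $\R$, and it involves a residual $\cR_\mu$ that quantifies the lack of stability. The one-dimensional analysis in \cite{Min16} shows how their behavior changes with $\mu$.

\subsection{Main results}
We reprove the two main results of Rossi and Savar\'e \cite{RS17}: $\VE_\mu$ solutions converge to Energetic solutions as $\mu\downarrow0$ (\textbf{Theorem \ref{th:1}}), and to $\BV$ solutions as $\mu\uparrow\infty$ (\textbf{Theorem \ref{th:2}}).

The heart of Theorem \ref{th:2} is a lower bound, in terms of $\sv$, for the dissipation that concentrates at a single time. In \cite{RS17}, which contains the only earlier proof known to us, optimal transitions are inserted at all the jumps and reparameterized, and a Kuratowski limit of the resulting domains is taken. The holes of the limit set are then closed, and the cost is estimated by a case analysis on a partition. That argument relies on the existence, structure and compactness theory of transitions in \cite{MS18}, and on an estimate for variational interpolants from \cite{RMS08}.

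We need none of these tools, because we \emph{discretize before passing to the limit}. At fixed $\mu$, the dissipation of a solution on a time interval bounds, up to an arbitrarily small error, a finite sum of terms $\sD_\mu(x_i,x_{i+1})+\cR_\mu(\tau_i,x_i)$. By Young's inequality,
\begin{equation}\label{young}
\sD_\mu(x_i,x_{i+1})+\cR_\mu(\tau_i,x_i)\ \ge\ \sd(x_i,x_{i+1})\Big(1+\sqrt{2\mu\,\cR_\mu(\tau_i,x_i)}\Big).
\end{equation}
The sum of the right-hand sides is an integral along a step function. As $\mu\uparrow\infty$ the steps become short, and the lower limit of the bracket is at least $\slope\vee1$. Fatou's lemma then gives the required bound. The whole argument is in Section \ref{s:5}.

The lower energy estimates are quoted from the literature in \cite{RS17}. We prove them in the Appendix, so that only textbook results are used without proof.

Several ingredients have earlier sources. The general scheme of Section \ref{s:4}, the use of Young's inequality and the statement of Lemma \ref{l:slope} come from \cite{RS17}. Our direct proof of that lemma uses the penalization behind Ekeland's principle \cite{Eke74}. Obtaining a rectifiable curve from chains of vanishing mesh is a familiar device in analysis on metric spaces; see \cite{HK98,Che99} and especially \cite{EB23}. Lemma \ref{l:lower} is in the spirit of \cite[Lemma 6.2]{MS18} and \cite[Sec.~4]{MRS12a}. The back-and-forth construction in Lemma \ref{l:chainrule} is the classical one, going back to Fichtenholz, for superpositions of real functions; cf.\ \cite{Jos81}.

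\subsection*{Plan of the paper}
Section \ref{s:2} contains the definitions and Section \ref{s:3} the two theorems. In Section \ref{s:4} we deduce them from an estimate on the dissipation, which is established in Section \ref{s:5}. The Appendix deals with the lower energy estimate.

\section{Preliminary results and the solution concepts}\label{s:2}

\subsection{Functions of bounded variation}
We write $\Var_\sd(u,E)$ for the pointwise total variation of $u$ on $E\subset\R$. A curve $u\in\BV([0,T];X)$ has one-sided limits $u(t\pm)$ and an at most countable jump set $\J_u$. We shall use \emph{Helly's theorem} in the following form (see, e.g., \cite{MM05}): a sequence of maps from a compact interval to a compact metric space, with uniformly bounded total variation, has a pointwise convergent subsequence.

A \emph{jump cost} is a function $\se:[0,T]\times X\times X\to[0,\infty]$ with $\se(t,x,y)\ge\sd(x,y)$ and $\se(t,x,x)=0$. Setting $\Delta_\se:=\se-\sd$, the associated \emph{augmented total variation} is
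\begin{align*}
\Var_{\sd,\se}(u,[a,b]):=\Var_\sd(u,[a,b])&+\sum_{a<t\le b}\Delta_\se(t,u(t-),u(t))\\
&+\sum_{a\le t<b}\Delta_\se(t,u(t),u(t+)).
\end{align*}
It is additive on adjacent intervals, and $\Var_{\sd,\sd}=\Var_\sd$. If $A(t):=\Var_{\sd,\se}(u,[0,t])$ is finite on $[0,T]$, then $\sd(u(s),u(t))\le A(t)-A(s)$ for $s\le t$, and
\begin{equation}\label{jumpsA}
A(t)-A(t-)=\se(t,u(t-),u(t)),\qquad A(t+)-A(t)=\se(t,u(t),u(t+)).
\end{equation}
Here and below, statements on left limits concern $t>0$ and those on right limits concern $t<T$.

\begin{lemma}\label{l:minimal}
Let $W:[0,T]\to\R$ satisfy $W(0)=0$, $\sd(u(s),u(t))\le W(t)-W(s)$ for $s\le t$, and
\begin{equation}\label{jumpsW}
W(t)-W(t-)\ge\se(t,u(t-),u(t)),\qquad W(t+)-W(t)\ge\se(t,u(t),u(t+))
\end{equation}
for all $t$. Then $\Var_{\sd,\se}(u,[0,t])\le W(t)$ for all $t$.
\end{lemma}
\begin{proof}
The function $t\mapsto W(t)-\Var_\sd(u,[0,t])$ is nondecreasing, and its one-sided jumps are at least the corresponding values of $\Delta_\se$. The increment of a nondecreasing function is at least the sum of its jumps.
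\end{proof}

\subsection{Basic assumptions on the energy}
Fix $x_o\in X$ and set $\cF(t,x):=\cE(t,x)+\sd(x_o,x)$. As in \cite{RS17}, we always assume the following.

\smallskip\noindent\textbf{Lower semicontinuity and compactness:}
\begin{equation}\label{E1}\tag{$\mathrm E_1$}
\text{the sublevels of $\cF$ are compact in $[0,T]\times X$, and $\cE$ is l.s.c.\ on them.}
\end{equation}
\textbf{Power control:} there are $\cP:[0,T]\times X\to\R$ and $C_P>0$ such that $|\cP|\le C_P\cF$ and, for all $(t,x)$,
\begin{equation}\label{E2}\tag{$\mathrm E_2$}
\liminf_{s\uparrow t}\frac{\cE(t,x)-\cE(s,x)}{t-s}\ \ge\ \cP(t,x)\ \ge\ \limsup_{s\downarrow t}\frac{\cE(s,x)-\cE(t,x)}{s-t}.
\end{equation}

In particular $\cF\ge0$, and $\cF$ and $\cE$ are lower semicontinuous on $[0,T]\times X$. By \eqref{E2}, $\cF(\cdot,x)$ is also upper semicontinuous, hence continuous, and the bounds on its Dini derivatives give $\cF(t,x)\le \mathrm e^{C_P|t-s|}\cF(s,x)$. Therefore every set on which $\cF$ is bounded lies in $[0,T]\times K_M$ for some $M$, where
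\[
K_M:=\{x\in X:\ \cF(0,x)\le M\}\quad\text{is compact.}
\]
On $[0,T]\times K_M$ the functions $\cF$ and $\cE$ are bounded, and for some constant $C_M$
\begin{equation}\label{liptime}
|\cP(t,x)|\le C_M,\qquad |\cE(t,x)-\cE(s,x)|\le C_M|t-s|.
\end{equation}

\subsection{The three solution concepts}
For $\mu\ge0$ let $\sD_\mu:=\sd+\frac\mu2\sd^2$, and define the \emph{residual} and the \emph{slope} by
\begin{gather*}
\cR_\mu(t,x):=\sup_{y\in X}\big(\cE(t,x)-\cE(t,y)-\sD_\mu(x,y)\big)\ge0,\\
\slope(t,x):=\limsup_{y\to x}\frac{(\cE(t,x)-\cE(t,y))_+}{\sd(x,y)},
\end{gather*}
with $\slope=0$ at isolated points. The pair $(t,x)$ is \emph{$\sD_\mu$-stable} if $\cR_\mu(t,x)=0$; for $\mu=0$ we say \emph{$\sd$-stable}. Stable pairs have slope at most $1$. For each $\mu$ they form a closed set, since $\cE$ is lower semicontinuous and $\cE(\cdot,y)$ is continuous.

The \emph{viscous cost} is
\[
\sv(t,x,y):=\inf\int_{r_0}^{r_1}|\teta'|(r)\,\big(\slope(t,\teta(r))\vee1\big)\dd r,
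\]
where $\teta\in\AC([r_0,r_1];X)$ runs from $x$ to $y$, $|\teta'|$ is its metric derivative, and $0\cdot\infty=0$. The \emph{visco-energetic cost} $\cc_\mu(t,x,y)$ is the infimum of
\[
\Trc_\mu(t,\teta,E):=\Var_\sd(\teta,E)+\sum_{(r,r')}\frac\mu2\sd^2(\teta(r),\teta(r'))+\sum_{r\in E,\ r<\max E}\cR_\mu(t,\teta(r))
\]
over all compact $E\subset\R$ and all continuous $\teta:E\to X$ with $\teta(\min E)=x$ and $\teta(\max E)=y$. The first sum runs over the \emph{holes} of $E$, that is, the bounded components $(r,r')$ of $\R\setminus E$. Both $\sv$ and $\cc_\mu$ are jump costs.

\begin{definition}
Let $u\in\BV([0,T];X)$, with $\cP(\cdot,u(\cdot))$ integrable, and consider the balance
\begin{equation}\label{bal}\tag{$\mathrm E_{\sd,\se}$}
\cE(t,u(t))+\Var_{\sd,\se}(u,[0,t])=\cE(0,u(0))+\int_0^t\cP(s,u(s))\dd s\quad\text{for all }t\in[0,T].
\end{equation}
The curve $u$ is
\begin{itemize}
\item[-] an \emph{Energetic solution} if $(t,u(t))$ is $\sd$-stable for all $t$ and \eqref{bal} holds with $\se=\sd$;
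\item[-] a \emph{$\BV$ solution} if $\slope(t,u(t))\le1$ for $t\notin\J_u$ and \eqref{bal} holds with $\se=\sv$;
\item[-] a \emph{$\VE_\mu$ solution} if $(t,u(t))$ is $\sD_\mu$-stable for $t\notin\J_u$ and \eqref{bal} holds with $\se=\cc_\mu$.
\end{itemize}
\end{definition}

\section{Main results}\label{s:3}

The remaining assumptions are again those of \cite{RS17}. In the first two, $(t_n,x_n)$ is any sequence converging to some $(t,x)$.

\smallskip\noindent\textbf{Upper semicontinuity of the power:}
\begin{equation}\label{E3}\tag{$\mathrm E_3$}
\cE(t_n,x_n)\to\cE(t,x)\quad\Longrightarrow\quad\limsup_n\cP(t_n,x_n)\le\cP(t,x).
\end{equation}
\textbf{Semicontinuity of slope and power:} if $\cF(0,x_n)$ and $\slope(t_n,x_n)$ are bounded, then
\begin{equation}\label{E3p}\tag{$\mathrm E_3'$}
\liminf_n\slope(t_n,x_n)\ge\slope(t,x),\qquad\limsup_n\cP(t_n,x_n)\le\cP(t,x).
\end{equation}
\textbf{Chain rule:} for every $w\in\AC([0,T];X)$ the map $t\mapsto\cE(t,w(t))$ is absolutely continuous, and
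\begin{equation}\label{E4}\tag{$\mathrm E_4$}
-\frac{\mathrm d}{\mathrm dt}\cE(t,w(t))+\cP(t,w(t))\le|w'|(t)\,\slope(t,w(t))\quad\text{for a.a.\ }t.
\end{equation}
Note that \eqref{E3p} makes the slope lower semicontinuous on each $[0,T]\times K_M$, hence Borel.

Let $\mu_n>0$, and let $u_n$ be $\VE_{\mu_n}$ solutions such that
\begin{equation}\label{init}
u_n(0)\to u_0,\qquad\cE(0,u_n(0))\to\cE(0,u_0).
\end{equation}

\begin{maintheorem}[The limit $\mu\downarrow0$]\label{th:1}
Assume \eqref{E1}, \eqref{E2}, \eqref{E3} and \eqref{init}. Let $\mu_n\to0$, and let $(0,u_0)$ be $\sd$-stable. Then there are a subsequence and an Energetic solution $u$ with $u(0)=u_0$ such that
\begin{equation}\label{conv}
u_{n_k}(t)\to u(t)\quad\text{and}\quad\cE(t,u_{n_k}(t))\to\cE(t,u(t))\qquad\text{for every }t\in[0,T].
\end{equation}
\end{maintheorem}

\begin{maintheorem}[The limit $\mu\uparrow\infty$]\label{th:2}
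Assume \eqref{E1}, \eqref{E2}, \eqref{E3p}, \eqref{E4} and \eqref{init}, and let $\mu_n\to\infty$. Then there are a subsequence and a $\BV$ solution $u$ with $u(0)=u_0$ such that \eqref{conv} holds.
\end{maintheorem}

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{s:4}

\subsection*{Compactness and a common reduction}
Set $W_n(t):=\Var_{\sd,\cc_{\mu_n}}(u_n,[0,t])$. Since $\sd(u_n(0),u_n(t))\le W_n(t)$, the energy balance gives
\[
\cF(t,u_n(t))\le\cF(0,u_n(0))+\int_0^t|\cP(s,u_n(s))|\dd s.
\]
By $|\cP|\le C_P\cF$ and Gronwall's lemma, $\cF(t,u_n(t))$ is uniformly bounded. Thus all $u_n$ take values in one set $K_M$, where $\cE$ and $\cP$ are bounded. Using the balance again, we find $C_0$ with
\begin{equation}\label{bounds}
\cF(t,u_n(t))\le C_0,\qquad W_n(T)\le C_0\qquad\text{for all $n$ and $t$.}
\end{equation}
By Helly's theorem, along a subsequence that we do not relabel, $u_n\to u$ and $W_n\to W$ pointwise on $[0,T]$. The limit $u$ takes values in $K_M$, $u(0)=u_0$, and
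\begin{equation}\label{control}
\sd(u(s),u(t))\le W(t)-W(s)\qquad\text{for }s\le t.
\end{equation}
In particular $u\in\BV([0,T];X)$. Let $Z$ be the countable set $\bigcup_n\J_{u_n}$.

\begin{lemma}\label{l:reduction}
Let $\se$ be a jump cost, and suppose that
\begin{enumerate}[\rm(C1)]
\item $\Var_{\sd,\se}(u,[0,t])\le W(t)$ for all $t$;
\item $\cP(\cdot,u(\cdot))$ is measurable, and $\limsup_n\cP(t,u_n(t))\le\cP(t,u(t))$ for a.a.\ $t$;
\item $\slope(t,u(t+))\le1$ and $\cE(t,u(t))\le\cE(t,u(t+))+\se(t,u(t),u(t+))$ for $t<T$;
\item $\limsup_{s\uparrow t}\cE(s,u(s))\le\cE(t,u(t))+\se(t,u(t-),u(t))$ for $t>0$.
\end{enumerate}
Then $u$ satisfies \eqref{bal}, and $\cE(t,u_n(t))\to\cE(t,u(t))$ for every $t$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
\limsup_n\cE(t,u_n(t))+W(t)&\le\cE(0,u_0)+\int_0^t\cP(s,u(s))\dd s\\
&\le\cE(t,u(t))+\Var_{\sd,\se}(u,[0,t])\\
&\le\liminf_n\cE(t,u_n(t))+W(t).
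\end{align*}
The first inequality follows from the balance for $u_n$, \eqref{init}, (C2) and Fatou's lemma. The second is the lower energy estimate, which Lemma \ref{l:lower} derives from (C3) and (C4). The third follows from (C1) and lower semicontinuity. Hence all three are equalities.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}
\emph{\textbf{Claim 1:} $(t,u(t))$ is $\sd$-stable for every $t$.}
For $s\notin Z$, the stability of $(s,u_n(s))$ gives
\begin{equation}\label{stab0}
\limsup_n\cE(s,u_n(s))\le\cE(s,y)+\sd(u(s),y)\qquad\text{for all }y\in X.
\end{equation}
If moreover $s<t$, the energy balance and \eqref{liptime} give
\[
\cE(t,u_n(t))+\sd(u_n(s),u_n(t))\le\cE(s,u_n(s))+C_M(t-s).
\]
Letting $n\to\infty$ and using \eqref{stab0} and the triangle inequality, we get
\[
\cE(t,u(t))\le\cE(s,y)+\sd(u(t),y)+C_M(t-s).
\]
The claim for $t>0$ follows as $s\uparrow t$ outside $Z$. For $t=0$ it is assumed.

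\emph{\textbf{Claim 2:} {\rm(C1)--(C4)} hold with $\se=\sd$.}
(C1) follows from \eqref{control}. The choice $y=u(s)$ in \eqref{stab0} shows that $\cE(s,u_n(s))\to\cE(s,u(s))$ for $s\notin Z$, so \eqref{E3} gives the inequality in (C2). Testing the stability of $(s,u(s))$ with $u(t)$ and letting $s\to t$ gives (C4). It also shows that $\cE(\cdot,u(\cdot))$ is continuous at every $t\notin\J_u$. By \eqref{E3}, $\cP(\cdot,u(\cdot))$ is upper semicontinuous at these points, hence measurable. Finally, (C3) holds because $(t,u(t))$ and, by closedness, $(t,u(t+))$ are $\sd$-stable.

Lemma \ref{l:reduction} concludes the proof.\qed

\subsection{Proof of Theorem \ref{th:2}}
We use the following result, proved in Section \ref{s:5}.

\begin{proposition}\label{p:key}
Assume \eqref{E1}, \eqref{E2} and \eqref{E3p}. Let $\mu_n\to\infty$, and let $u_n$ be $\VE_{\mu_n}$ solutions satisfying \eqref{bounds}. Suppose that $0\le a_n\le b_n\le T$ and
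\[
u_n(a_n)\to x,\qquad u_n(b_n)\to y,\qquad W_n(b_n)-W_n(a_n)\to\Gamma.
\]
\begin{enumerate}[\rm(a)]
\item There is a $1$-Lipschitz curve $\teta:[0,L]\to X$ from $x$ to $y$ with $L\le\Gamma$.
\item If $a_n$ and $b_n$ converge to the same time $t$, then $\sv(t,x,y)\le\Gamma$.
\end{enumerate}
\end{proposition}

We check local stability and (C1)--(C4) with $\se=\sv$.

\emph{\textbf{Claim 1:} $u$ is locally stable, and {\rm(C2)} holds.}
For $t\notin Z$ we have $\slope(t,u_n(t))\le1$. Thus \eqref{E3p} gives $\slope(t,u(t))\le1$ and the inequality in (C2). Approaching any $t$ from outside $Z$ and using \eqref{E3p} again, we obtain $\slope(t,u(t\pm))\le1$. In particular $\slope(t,u(t))\le1$ for $t\notin\J_u$. By \eqref{E3p}, the restriction of $\cP(\cdot,u(\cdot))$ to $[0,T]\setminus\J_u$ is then upper semicontinuous, hence measurable.

\emph{\textbf{Claim 2:} {\rm(C1)} holds.}
Given $t>0$, take a strictly increasing sequence $s_k\to t$, and then $n_k\uparrow\infty$ with
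\[
\sd(u_{n_k}(s_k),u(s_k))+|W_{n_k}(s_k)-W(s_k)|\le1/k.
\]
Proposition \ref{p:key}(b), applied to $u_{n_k}$ on $[s_k,t]$, gives $\sv(t,u(t-),u(t))\le W(t)-W(t-)$. The second inequality in \eqref{jumpsW} is obtained in the same way. Now apply Lemma \ref{l:minimal}.

\emph{\textbf{Claim 3:} {\rm(C3)} and {\rm(C4)} hold.}
By Lemma \ref{l:chainrule}(b), $\cE(t,x)\le\cE(t,y)+\sv(t,x,y)$ for all $x,y$. Together with Claim 1 this gives (C3), and it reduces (C4) to
\[
\cE(s_k,u(s_k))\to\cE(t,u(t-))\qquad\text{for every strictly increasing sequence }s_k\to t.
\]
By Proposition \ref{p:key}(a), $u(s_k)$ and $u(s_{k+1})$ are joined by a Lipschitz curve of length at most $W(s_{k+1})-W(s_k)$. These lengths are summable, so the convergence follows from Lemma \ref{l:chainrule}(a) and \eqref{liptime}.

Lemma \ref{l:reduction} concludes the proof.\qed

\section{Proof of Proposition \ref{p:key}}\label{s:5}

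A \emph{chain} from $x_0$ to $x_N$ consists of points $x_0,\dots,x_N\in X$ and times $\tau_0,\dots,\tau_{N-1}\in[0,T]$. Its \emph{$\mu$-cost} is
\[
G:=\sum_{i=0}^{N-1}\big(\sD_\mu(x_i,x_{i+1})+\cR_\mu(\tau_i,x_i)\big).
\]
Costs add up when chains are concatenated.

\begin{lemma}[Discretization]\label{l:chain}
Let $u$ be a $\VE_\mu$ solution with $\cF(\cdot,u(\cdot))\le C_0$, and set $A(t):=\Var_{\sd,\cc_\mu}(u,[0,t])$. For all $0\le a\le b\le T$ and $\eta>0$ there is a chain from $u(a)$ to $u(b)$, with times in $[a,b]$, such that
\[
G\le A(b)-A(a)+\eta\qquad\text{and}\qquad\cF(\tau_i,x_i)\le C_0+2G\quad\text{for all }i<N.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: a single jump.}
Let $\teta:E\to X$ be a transition from $x$ to $y$ with $\Trc_\mu(t,\teta,E)<\infty$, and let $\eps>0$. Choose $\delta>0$ such that $\sd(\teta(r),\teta(r'))\le\eps$ whenever $|r-r'|\le\delta$. Let $r_0<\dots<r_N$ be the minima and maxima of the nonempty sets $E\cap[k\delta,(k+1)\delta]$, $k\in\mathbb Z$, and put $x_i:=\teta(r_i)$ and $\tau_i:=t$.

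Each interval $(r_i,r_{i+1})$ is a hole of $E$ or has length at most $\delta$. In the first case the term $\frac\mu2\sd^2(x_i,x_{i+1})$ appears in $\Trc_\mu$. In the second case it is at most $\frac{\mu\eps}2\sd(x_i,x_{i+1})$. So the chain costs at most $(1+\frac{\mu\eps}2)\Trc_\mu(t,\teta,E)$. Therefore
\begin{equation}\label{frozen}
\inf\{\text{$\mu$-cost of a chain from $x$ to $y$ with all times equal to $t$}\}\le\cc_\mu(t,x,y).
\end{equation}
Along any such chain, the definition of $\cR_\mu$ gives
\[
\cE(t,x_i)-\cE(t,x_{i+1})\le\sD_\mu(x_i,x_{i+1})+\cR_\mu(t,x_i).
\]
Summing from $i$ onwards, and bounding $\sd(x_i,y)$ by the cost $G$ of the chain as well, we get
\begin{equation}\label{chainenergy}
\cF(t,x_i)\le\cF(t,y)+2G.
\end{equation}

\textbf{Step 2: the whole interval.}
We may assume $a<b$. Since $A$ is monotone and bounded, there is a partition $a=t_0<\dots<t_m=b$ with $A(t_j-)-A(t_{j-1}+)\le\eps$ for every $j$. We go from $u(t_{j-1})$ to $u(t_j)$ along
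\[
u(t_{j-1})\ \rightsquigarrow\ u(t_{j-1}+)\ \longrightarrow\ u(t_j-)\ \rightsquigarrow\ u(t_j).
\]
The outer arrows are chains provided by \eqref{frozen}, at the times $t_{j-1}$ and $t_j$. By \eqref{jumpsA}, we may choose them so that each costs at most the corresponding jump of $A$ plus $\eps/m$.

The middle arrow is a single step, with time $t_{j-1}$. The pair $(t_{j-1},u(t_{j-1}+))$ is a limit of $\sD_\mu$-stable pairs, so its residual vanishes. Hence this step costs at most $(1+\frac{\mu\eps}2)\big(A(t_j-)-A(t_{j-1}+)\big)$.

In total, $G\le(1+\frac{\mu\eps}2)(A(b)-A(a))+2\eps$, and we take $\eps$ small. The bound on $\cF$ follows from \eqref{chainenergy}, because $\cF(t,u(t))$ and, by lower semicontinuity, $\cF(t,u(t+))$ are at most $C_0$.
\end{proof}

\begin{lemma}[Residual and slope]\label{l:slope}
Assume \eqref{E3p}. If $\mu_n\to\infty$ and $(t_n,z_n)\to(t,z)$, with all $z_n$ in one set $K_M$, then
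\[
\slope(t,z)\vee1\le1+\liminf_n\sqrt{2\mu_n\cR_{\mu_n}(t_n,z_n)}.
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be a real number larger than the $\liminf$. Along a subsequence we have $\cR_{\mu_n}(t_n,z_n)<\lambda^2/(2\mu_n)$. Consider
\[
\Phi_n(y):=\cE(t_n,y)+(1+\lambda)\sd(z_n,y)\qquad\text{on the ball }\{y:\sd(z_n,y)\le\lambda/\mu_n\}.
\]
If $\Phi_n(y)\le\Phi_n(z_n)$, then $\cF(t_n,y)\le\cF(t_n,z_n)$. By \eqref{E1}, $\Phi_n$ therefore has a minimizer $y_n$ on the ball, and $\cF(t_n,y_n)$ is bounded. If $\sd(z_n,y)=\lambda/\mu_n$, the definition of the residual gives
\[
\Phi_n(y)-\Phi_n(z_n)\ge\frac{\lambda^2}{\mu_n}-\frac{\lambda^2}{2\mu_n}-\cR_{\mu_n}(t_n,z_n)>0.
\]
So $y_n$ lies in the open ball. It is thus a local minimizer of $\Phi_n$ in $X$, and the triangle inequality yields $\slope(t_n,y_n)\le1+\lambda$. Since $y_n\to z$, \eqref{E3p} gives $\slope(t,z)\le1+\lambda$.
\end{proof}

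\begin{proof}[Proof of Proposition \ref{p:key}]
Apply Lemma \ref{l:chain} to $u_n$ on $[a_n,b_n]$ with $\eta=1/n$. We obtain chains $(x_i^n,\tau_i^n)$ whose costs satisfy $G_n\le C_0+1$ and $\limsup_nG_n\le\Gamma$, and whose points all lie in one compact set $K_M$. Their lengths and meshes satisfy
\[
L_n:=\sum_i\sd(x_i^n,x_{i+1}^n)\le G_n,\qquad \delta_n:=\max_i\sd(x_i^n,x_{i+1}^n)\le\sqrt{2G_n/\mu_n}\to0.
\]
Divide $[0,L_n)$ into consecutive half-open intervals, possibly empty, of lengths $\sd(x_i^n,x_{i+1}^n)$. Let $(\tau_n,\teta_n)$ equal $(\tau_i^n,x_i^n)$ on the $i$-th interval, and set $\teta_n:=u_n(b_n)$ on $[L_n,\infty)$. Then $\teta_n$ has variation at most $L_n$, and
\[
\teta_n(0)=u_n(a_n),\qquad\teta_n(L_n)=u_n(b_n),\qquad\sd(\teta_n(r),\teta_n(r'))\le|r-r'|+\delta_n.
\]
Along a subsequence $L_n\to L\le\Gamma$ and, by Helly's theorem, $\teta_n\to\teta$ pointwise on $[0,L]$. The last display shows that $\teta$ is $1$-Lipschitz and runs from $x$ to $y$. This proves (a).

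If $a_n,b_n\to t$, then $\tau_n(r)\to t$ for every $r\in[0,L)$. Using Lemma \ref{l:slope} and Fatou's lemma, and then \eqref{young}, we conclude that
\begin{align*}
\sv(t,x,y)&\le\int_0^L\big(\slope(t,\teta(r))\vee1\big)\dd r\\
&\le\liminf_n\int_0^{L_n}\Big(1+\sqrt{2\mu_n\cR_{\mu_n}(\tau_n(r),\teta_n(r))}\Big)\dd r\ \le\ \liminf_nG_n\ \le\ \Gamma.\qedhere
\end{align*}
\end{proof}

\begin{remark}
If $\cE(t,\cdot)$ is $S$-Lipschitz, then $\cR_\mu\le(S-1)_+^2/(2\mu)$, so the residuals vanish in the limit even where the slope exceeds $1$. Case (2) in Step 5 of \cite[Sec.~5.1]{RS17} uses a positive lower bound on the residuals that is independent of $\mu_n$, which we could not verify. No such bound is needed above, where only the product $\mu_n\cR_{\mu_n}$ appears.
\end{remark}

\appendix
\section{Auxiliary results}

The first lemma provides the lower energy estimate for both theorems.

\begin{lemma}\label{l:lower}
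Let $u:[0,T]\to K_M$ have bounded variation, let $A(t):=\Var_{\sd,\se}(u,[0,t])$ be finite, and let $\cP(\cdot,u(\cdot))$ be measurable. If {\rm(C3)} and {\rm(C4)} hold, then
\[
\cE(t,u(t))+A(t)\ge\cE(0,u(0))+\int_0^t\cP(s,u(s))\dd s\qquad\text{for all }t\in[0,T].
\]
\end{lemma}
\begin{proof}
Fix $\kappa>1$ and set $h(t):=\cE(t,u(t))+\kappa A(t)$. By (C3) and \eqref{jumpsA}, for each $s<T$ there is $\delta(s)\in(0,T-s)$ such that, for $s<t<s+\delta(s)$,
\begin{align*}
\cE(s,u(s))&\le\cE(s,u(t))+\kappa\,\sd(u(s+),u(t))+A(s+)-A(s)\\
&\le\cE(s,u(t))+\kappa\big(A(t)-A(s)\big).
\end{align*}
In other words,
\begin{equation}\label{local}
h(t)-h(s)\ge\cE(t,u(t))-\cE(s,u(t))\qquad\text{for }s<t<s+\delta(s).
\end{equation}

We claim that $\psi(t):=h(t)+C_Mt$ is nondecreasing. Given $a$, let $b$ be the supremum of those $t\ge a$ for which $\psi\ge\psi(a)$ on $[a,t]$. By (C4) and \eqref{jumpsA}, $\psi$ is upper semicontinuous from the left, so $\psi(b)\ge\psi(a)$. Then \eqref{local} and \eqref{liptime} rule out $b<T$, and the claim follows. Consequently $h$ is differentiable a.e., and $h(t)-h(0)\ge\int_0^th'(s)\dd s$.

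The sets $S_k:=\{s:\delta(s)>1/k\}$ cover $[0,T)$. Any subset of $\R$ has at most countably many points that are isolated from the left. So almost every $t$ is a point of differentiability of $h$ and the limit of a strictly increasing sequence in some $S_k$. Dividing \eqref{local} by $t-s$ along this sequence and using \eqref{E2}, we get $h'(t)\ge\cP(t,u(t))$. It remains to integrate and let $\kappa\downarrow1$.
\end{proof}

Assumption \eqref{E4} concerns curves along which time runs, whereas time is frozen during a jump. The second lemma bridges this difference. It is the only place where \eqref{E4} is used.

\begin{lemma}\label{l:chainrule}
Assume \eqref{E3p} and \eqref{E4}, and fix $t\in[0,T]$.
\begin{enumerate}[\rm(a)]
\item Let $x_j\to x$, and let $x_j$ and $x_{j+1}$ be joined by Lipschitz curves with summable lengths. Then $\cE(t,x_j)\to\cE(t,x)$ and $\sum_j|\cE(t,x_{j+1})-\cE(t,x_j)|<\infty$.
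\item $\cE(t,x)-\cE(t,y)\le\sv(t,x,y)$ for all $x,y\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a strictly monotone sequence $(t_j)$ in $[0,T]$ with $\sum_j|t_j-t|<\infty$. Traverse the $j$-th curve at constant speed between the times $t_j$ and $t_{j+1}$, and extend by constants to $[0,T]$. This defines $w\in\AC([0,T];X)$ with $w(t_j)=x_j$ and $w(t)=x$. By \eqref{E4}, $\cE(\cdot,w(\cdot))$ is continuous and has bounded variation. In particular the $x_j$ lie in some $K_M$, so $|\cE(t,x_j)-\cE(t_j,w(t_j))|\le C_M|t-t_j|$. Both assertions follow.

(b) After reparameterization by arc length \cite[Lemma 1.1.4]{AGS08}, it suffices to consider a curve $\teta:[0,L]\to X$ from $x$ to $y$ with $|\teta'|=1$ a.e. We show that $f(r):=\cE(t,\teta(r))$ is Lipschitz. Since $-f'(r)\le\slope(t,\teta(r))$ wherever $f$ is differentiable, (b) then follows by integration.

Every convergent sequence in $[0,L]$ has a subsequence with summable increments. So $f$ is continuous by (a), and hence bounded. If $f$ were not Lipschitz, there would be $a_k\ne b_k$ with $|f(a_k)-f(b_k)|\ge2^k|a_k-b_k|$, and then $|a_k-b_k|\to0$. Passing to a subsequence, we may assume that $a_k$ and $b_k$ lie within $2^{-k-1}$ of a fixed point. Choose integers $m_k\ge1$ with
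\[
2^{-k-1}\le m_k|a_k-b_k|\le2^{-k},
\]
and form a sequence $(r_j)$ by listing the pair $a_k,b_k$ exactly $m_k$ times, for $k=1,2,\dots$ in turn. Then $\sum_j|r_{j+1}-r_j|<\infty$, while each $k$ contributes at least $1/2$ to $\sum_j|f(r_{j+1})-f(r_j)|$. This contradicts (a) with $x_j=\teta(r_j)$.
\end{proof}

\end{document}
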